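# Two colours suffice: a short proof that grain concurrency can be monitored in constant space

Claude

*Autonomous unpublished manuscript*

## Abstract

Farzan and Mathur proved that scattered grain concurrency, a relaxation of concurrency in Mazurkiewicz traces, can be decided in one pass and constant space. Their monitor guesses a set of grains and maintains a summary of a graph on them. We show that the grains can be eliminated: two events are scattered grain concurrent exactly when the run has a two-colouring that obeys three local rules. The theorem follows at once, and the space bound drops from $2^{O(|T||X|^2)}$ to $O(2^{|T|}5^{|X|})$ for thread set $T$ and variable set $X$.

We also give short proofs of their soundness theorem, their theorem for contiguous grains, and their linear space lower bound for reads-from equivalence. Finally, we show that the optimal space for scattered grains is $2^{|X|}$ up to polynomial factors.

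## 1. Introduction

Can two given events of a concurrent run be reordered? Farzan and Mathur [1] showed that this question needs linear streaming space under reads-from equivalence. They introduced two sound approximations, *grain concurrency* and the more general *scattered grain concurrency*, and proved that both need only constant space.

Their main result [1, Theorem 7.2] is the following theorem with space bound $2^{O(|X||\Sigma|)}$, where $\Sigma$ is the alphabet of $2|T||X|$ actions.

**Theorem 1.** *There is a deterministic one-pass monitor that, given a run with two marked events, decides whether they are scattered grain concurrent. It uses $O(2^{|T|}5^{|X|})$ bits, whatever the length of the run.*

### Previous work

The only earlier proof I know is the original one. It has five steps (numbering follows the arXiv version of [1]):

1. Grains can be split into minimal grains without losing concurrency (Lemma 7.2).
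2. At most $|X|$ minimal grains are active at once (Lemma 7.1).
3. Paths through finished grains can be recorded in a summarized grain graph (Proposition 7.1).
4. An automaton with six-component states maintains that graph (Theorem 7.1).
5. The runs correctly annotated with minimal grains form a regular language.

Later papers monitor other notions by guessing subsequences of the run. Ang and Mathur [2] and Ang, Farzan and Mathur [3] do so for prefix-based race prediction. Farzan and Mathur [4] introduce *sliced reorderings*, which move one subsequence to the front while preserving reads-from equivalence. They give constant-space monitors for any fixed number of slices. They also show that *repeated* slicing subsumes scattered grains but needs linear space. These results do not by themselves imply Theorem 1, which asks for an exact decision procedure.

### What is new

Our proof of Theorem 1 (Section 3) is one elementary lemma followed by the subset construction. It uses none of the five steps above and no result of [1–4]. The idea is to guess a cut witnessing that the grain graph has no path, instead of guessing the graph and computing its paths. Lemma 2 says that such cuts can be recognized without knowing the grains.

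The later sections are not needed for Theorem 1.

- Section 4 proves soundness [1, Theorem 6.1]. It also shows that scattered grain concurrency *equals* reorderability by a single sliced reordering.
- Section 5 proves the theorem for contiguous grains [1, Theorem 5.2].
- Section 6 proves the linear lower bound [1, Theorem 3.1], with three variables instead of six.
- Section 7 addresses the exponential blow-up discussed in the conclusion of [1]. It is avoidable in the number of threads and unavoidable in the number of variables.

To my knowledge, Lemma 2, the equality with single slices, and the bounds of Section 7 are new. Guessing a subsequence with an automaton is the technique of [2–4]. Grouping a write with its reads is an old device (see Gibbons and Korach [5]), and such groups serve as grains in examples in [1].

## 2. Definitions

**Runs.** Let $\Sigma=\{R_t(x),W_t(x): t\in T,\ x\in X\}$, the reads and writes of variable $x$ by thread $t$. As in [1], a *run* is a word over $\Sigma$ in which every read is preceded by a write of the same variable. Its positions are *events*, ordered by $<$. Events keep their identity when the run is permuted.

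The *source* of a read is the latest earlier write of its variable. A permutation of a run is *reads-from equivalent* to it, or just *equivalent*, if it preserves the order within each thread and the source of each read.

Two events *conflict on $x$* if both access $x$ and at least one is a write. They are *dependent* if they conflict or belong to the same thread.

A *block of $x$* is a write of $x$ together with all reads whose source it is. The blocks of $x$ divide the sequence of accesses to $x$ into consecutive intervals.

**Grains.** A (scattered) *grain* is a nonempty set of events. It is *$x$-complete* if every block of $x$ is contained in it or disjoint from it. Two disjoint grains *commute* if

- they share no thread, and
- whenever an event of one conflicts on $x$ with an event of the other, both grains are $x$-complete.

This is the largest sound commutativity relation of [1], in the explicit form given in its Section 7.3. (See also Lemma 4 below.)

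Given a partition of the events into grains, the *grain graph* has an edge $g\to h$ between distinct grains if

- $g$ and $h$ do not commute, and
- there are dependent events $p\in g$ and $q\in h$ with $p<q$.

In [1, Definition 6.2] the second condition is phrased equivalently: in the run restricted to $g\cup h$, swaps of adjacent independent events cannot bring all of $h$ before $g$.

Events $e<f$ are *scattered grain concurrent* if, for some partition, the grain of $f$ is not reachable from the grain of $e$. Every grain is reachable from itself. A monitor reads the run from left to right, with $e$ and $f$ marked.

## 3. Proof of Theorem 1

A *colouring* makes each event *early* or *late*. An *inversion* is a pair $(p,q)$ of dependent events with $p<q$, $p$ late and $q$ early. It is an inversion *on $x$* if $p$ and $q$ conflict on $x$. A colouring is *good* if

> **(T)** there is no inversion within a thread,

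and every variable $x$ satisfies at least one of

> **(O$_x$)** there is no inversion on $x$;
>
> **(B$_x$)** every block of $x$ is monochromatic.

**Lemma 2.** *Events $e<f$ are scattered grain concurrent if and only if some good colouring makes $e$ late and $f$ early.*

*Proof.* ($\Rightarrow$) Take a witnessing partition. Colour late the grains reachable from the grain of $e$, and colour the others early. Then $e$ is late, $f$ is early, and no edge goes from a late grain to an early one. So the two events of any inversion lie in commuting grains. This gives (T). Since grains are monochromatic, it also gives:

> (∗) both events of an inversion on $x$ lie in monochromatic blocks.

Suppose that (B$_x$) and (O$_x$) both fail. Then some read $r$ of $x$ differs in colour from its source $s$. By (∗), neither $r$ nor $s$ belongs to an inversion on $x$. In particular, $s$ is early and $r$ is late.

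There is also an inversion $(p,q)$ on $x$. By (∗), we may replace $p$ and $q$ by the writes of their blocks and still have an inversion. Since $(p,s)$ and $(r,q)$ are not inversions,
$$s<p<q<r.$$
This is impossible, because $p$ writes $x$ and $s$ is the source of $r$.

($\Leftarrow$) Take as grains the blocks of the variables that satisfy (B$_x$), and make every other event a grain by itself. All grains are monochromatic, so it suffices to show that no edge goes from a late grain $g$ to an early grain $h$.

Such an edge gives an inversion $(p,q)$ with $p\in g$ and $q\in h$. By (T) it is an inversion on some variable $x$, so (B$_x$) holds. Hence $g$ and $h$ are two blocks of $x$, and all of $g$ precedes all of $h$. By (T) they share no thread. They access only $x$ and are $x$-complete. So they commute, and there is no edge. ∎

*Proof of Theorem 1.* A nondeterministic automaton guesses the colour of each event as it arrives, with $e$ late and $f$ early. At the start it guesses, for each $x$, whether to check (O$_x$) or (B$_x$).

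- For (T), it remembers whether each thread has had a late event. If so, it rejects early events of that thread. This takes two states per thread.
- For (O$_x$), it remembers whether the late accesses to $x$ so far are none, are all reads, or include a write. It rejects an early write in the last two cases and an early read in the last case. This takes three states.
- For (B$_x$), it remembers the colour of the latest write of $x$ and rejects a read of the other colour. This takes two states.

There are $2^{|T|}(3+2)^{|X|}$ states in all. By Lemma 2, some computation survives the whole run exactly when $e$ and $f$ are scattered grain concurrent. The deterministic monitor stores the set of reachable states, one bit per state, and accepts if the final set is nonempty. ∎

## 4. Soundness and single slices

To *sort* a coloured run, list its early events and then its late events, each in their original order.

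**Proposition 3.** *A colouring is good if and only if the sorted run is equivalent to the original run.*

*Proof.* Sorting reverses exactly the pairs $p<q$ with $p$ late and $q$ early. So (T) says that the order within each thread is preserved. Under (O$_x$), all pairs conflicting on $x$ keep their order. Under (B$_x$), the blocks of $x$ are permuted intact. In both cases the reads of $x$ keep their sources.

Conversely, suppose that all reads keep their sources and (B$_x$) fails. Let $r$ be a read of $x$ that differs in colour from its source $s$. Since $s$ still precedes $r$ after sorting, $s$ is early and $r$ is late. A late write of $x$ before $s$, or an early one after $s$, would be sorted between $s$ and $r$. So there is neither, and the writes of $x$ keep their order. Each read of $x$ stays between its source and the next write of $x$, so (O$_x$) holds. ∎

By Lemma 2, scattered grain concurrent events therefore appear in the opposite order in some equivalent run. This is [1, Theorem 6.1].

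An equivalent run obtained by sorting is exactly a sliced reordering in the sense of [4, Definition 3.1]. So *two events are scattered grain concurrent if and only if a single sliced reordering reverses them*.

## 5. Contiguous grains

Events $e<f$ are *grain concurrent* if the run can be divided into intervals, taken as grains, so that some sequence of swaps of adjacent commuting grains puts $f$ before $e$.

Definition 4.7 of [1] allows any swapping relation that produces only equivalent runs. The next lemma shows that this gives the same notion. Note that equivalent runs have the same blocks, and hence the same commuting grains.

**Lemma 4.** *Let $g,h$ be adjacent intervals of a run $\alpha gh\beta$. Then $\alpha hg\beta$ is equivalent to it if and only if $g$ and $h$ commute.*

*Proof.* The swap preserves thread order exactly when $g$ and $h$ share no thread. If they commute, then for each $x$ the swap either reverses no conflict on $x$ or exchanges whole blocks of $x$. So it preserves sources.

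Conversely, let the two runs be equivalent, and let $g$ and $h$ conflict on $x$. By symmetry, assume that $g$ writes $x$. The first access to $x$ in $h$ is a write, since a read would have its source in $g$ in only one of the runs. So $h$ writes $x$, and by the same argument the first access to $x$ in $g$ is a write. The first access to $x$ in $\beta$, if any, is also a write, since a read would have its source in $h$ in one run and in $g$ in the other. So no block of $x$ crosses a boundary of $g$ or $h$. ∎

**Theorem 5.** *Grain concurrency can be decided in one pass with $2^{O(|\Sigma|)}$ bits.*

*Proof.* Fix a division into intervals. We claim that swaps can put $f$ before $e$ if and only if the grains can be coloured, with $e$ late and $f$ early, so that

> (C) every late grain commutes with every early grain to its right.

Given such a colouring, bubble sort moves the early grains to the front. Given a sequence of swaps, colour early the grains up to and including that of $f$ in the final order, and colour the rest late. Each pair in (C) was then swapped at some time, so it commutes. This proves the claim.

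A nondeterministic automaton guesses the intervals and their colours. It also guesses a *flag* on some events, asserting that the event's grain is complete for the event's variable. It checks the following for all $p<q$.

1. If $p$ and $q$ are in the same grain and access the same variable, both or neither are flagged.
2. If $p$ is the source of $q$ and they are in different grains, neither is flagged.
3. If $(p,q)$ is an inversion, then $p$ and $q$ are in different threads and both are flagged.

Tests 1 and 2 force every assertion to be true, and they pass when all true assertions are made. So flags passing all three tests exist exactly when (C) holds.

When $q$ arrives, the tests need only the letter of $p$ and four bits: its colour, its flag, whether it is in the current grain, and whether it is the latest write of its variable. The automaton stores the set of these descriptions of past events. It clears the third bit at a grain boundary, and the fourth at a new write of the same variable. There are at most $16|\Sigma|$ descriptions and hence $2^{O(|\Sigma|)}$ states. Apply the subset construction. ∎

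## 6. Reads-from equivalence needs linear space

Two events are *causally concurrent* if some equivalent run reverses them. Two letters are causally concurrent if some pair of their occurrences is. As in [1], we reduce from equality of strings through a chain of forced orderings. Our chain is uniform and needs no auxiliary variables.

**Theorem 6.** *A deterministic one-pass algorithm for causal concurrency, of events or of letters, needs $\Omega(N)$ bits on runs of length $N$, even with two threads and three variables.*

*Proof.* For $n\ge3$, let $A$ be the set of words $a_1\cdots a_n$ over $\{x,y,z\}$ with $a_1=x$, $a_n=z$ and $a_i\ne a_{i+1}$ for all $i<n$. Then $|A|\ge 2^{n-3}$. For $a,b\in A$, consider the run $P(a)Q(b)$ of length $3n+2$, where
$$P(a)=S_0S_1\cdots S_n,\qquad Q(b)=W_2(b_1)\cdots W_2(b_n)\,R_2(z),$$
$$S_0=W_1(x)R_2(x),\qquad S_i=W_1(a_{i+1})R_1(a_i)\quad(0<i<n),\qquad S_n=R_1(z).$$
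Let $s_i$ and $r_i$ be the $i$th write and the $i$th read of thread 1. Both access $a_i$, and $s_i$ is the source of $r_i$. Let $v_i$ be the $i$th write of thread 2. Let $e=r_n$, and let $f$ be the last event, whose source is $v_n$. We show that $e$ and $f$ are causally concurrent if and only if $a\neq b$.

*Suppose $a=b$.* Let $\prec$ be the order of an equivalent run. The read in $S_0$ forces $s_1\prec v_1$. If $s_i\prec v_i$, then $r_i\prec v_i$, because $v_i$ writes $a_i$. For $i<n$ this gives $s_{i+1}\prec r_i\prec v_i\prec v_{i+1}$. By induction, $e=r_n\prec v_n\prec f$.

*Suppose $a_k\ne b_k$.* Call the point between $S_{j-1}$ and $S_j$ *gap $j$*. The only source–read pair of $P(a)$ spanning gap $j$ is $(s_j,r_j)$. So a write of any variable other than $a_j$ can be inserted there without changing a source. Insert

- $v_i$ in gap $i$ or $i+1$, for $i<k$;
- $v_k$ in gap $k$;
- $v_i$ in gap $i-1$ or $i$, for $i>k$.

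Adjacent letters of $a$ differ, so we can always choose a gap $j$ with $a_j\ne b_i$. The gap numbers are nondecreasing in $i$, so the order of thread 2 can be kept. Put $f$ immediately after $v_n$. The result is an equivalent run with $f$ before $e$.

The same criterion holds for the letters $R_1(z)$ and $R_2(z)$, because $e$ is the last occurrence of the former and $f$ is the only occurrence of the latter.

So for $a\neq a'$ the suffix $Q(a)$ distinguishes $P(a)$ from $P(a')$. The algorithm must reach $|A|$ distinct memory states, which takes $\Omega(n)$ bits. ∎

## 7. The optimal space for scattered grains

Here the space of a monitor is the binary logarithm of its number of states.

**Theorem 7.** *Scattered grain concurrency has a deterministic one-pass monitor using $O(2^{|X|}|\Sigma|^2)$ bits. If $|T|\ge2$ and $|X|=k+1\ge3$, every such monitor uses at least $\binom{k}{\lfloor k/2\rfloor}=\Omega\big(2^{|X|}/\sqrt{|X|}\big)$ bits.*

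*Proof of the upper bound.* For $Y\subseteq X$, let $H_Y$ be the directed graph on the events with

1. an edge $p\to q$ whenever $p<q$ and they share a thread or conflict on a variable outside $Y$;
2. edges in both directions between each read of a variable in $Y$ and its source.

A colouring has no edge of $H_Y$ from late to early exactly when it satisfies (T), satisfies (O$_x$) for $x\notin Y$, and satisfies (B$_x$) for $x\in Y$. By Lemma 2, $e$ and $f$ are scattered grain concurrent if and only if $f$ is unreachable from $e$ in some $H_Y$.

Keep an edge $p\to q$ of the first kind only if $p$ is the last occurrence of its letter before $q$. This preserves reachability, because successive occurrences of a letter remain joined. Now each arriving event is adjacent, among earlier events, only to latest occurrences of letters.

The monitor retains $e$, $f$ and the latest occurrence of each letter, and records which thread last wrote each variable. For each $Y$ it stores the reachability relation between retained events in the part of $H_Y$ read so far.

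When an event $q$ arrives, the monitor adds $q$ and its edges and takes the transitive closure. It then drops the previous occurrence of the letter of $q$, unless that is $e$ or $f$. This is correct because a new path between retained events consists of edges at $q$ and old paths between retained events. The monitor stores $2^{|X|}$ relations, each on at most $|\Sigma|+2$ events.

*Proof of the lower bound.* Write $X=K\cup\{z\}$ with $|K|=k$, and let $m=\lfloor k/2\rfloor$. For $F\subseteq K$, let $W_t(F)$ and $R_t(F)$ write and read each variable of $F$ once, in a fixed order. For a family $\mathcal F$ of $m$-subsets of $K$ and an $m$-subset $S$, consider the run $U(\mathcal F)V(S)$, where
$$U(\mathcal F)=W_1(K)\,W_1(z)\,R_2(z)\;M\;R_1(z)\,R_1(K),$$
$$M=\prod_{F\in\mathcal F}R_1(F)W_1(F),\qquad V(S)=W_2(S)\,R_2(z).$$
Let $e$ be the event $R_1(z)$, and let $f$ be the last event.

In a good colouring with $e$ late and $f$ early, all of thread 2 is early. Either of (O$_z$) and (B$_z$) then makes $W_1(z)$ early. So thread 1 changes from early to late at a single point in $M$, possibly at one of its ends.

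Every colouring of this form satisfies (T), and satisfies (O$_x$) for all $x\in X\setminus S$. For $x\in S$ it violates (O$_x$), because the last $R_1(x)$ is late and $W_2(x)$ is early. So it is good exactly when (B$_x$) holds for all $x\in S$.

In thread 1, writes and reads of $x\in K$ alternate. Thus (B$_x$) holds exactly when the colour changes between the read and the write of $x$ in some factor $R_1(F)W_1(F)$ with $x\in F$. One point can serve all $x\in S$ if and only if $S\subseteq F$ for some $F\in\mathcal F$, that is, $S\in\mathcal F$.

By Lemma 2, the monitor accepts $U(\mathcal F)V(S)$ if and only if $S\in\mathcal F$. So the $2^{\binom km}$ prefixes $U(\mathcal F)$ lead to distinct states. ∎

## References

[1] A. Farzan and U. Mathur. Coarser equivalences for causal concurrency. *Proc. ACM Program. Lang.* 8 (POPL), 2024. arXiv:2208.12117.

[2] Z. Ang and U. Mathur. Predictive monitoring with strong trace prefixes. *CAV*, 2024. arXiv:2405.10499.

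[3] Z. Ang, A. Farzan and U. Mathur. Enhanced data race prediction through modular reasoning. arXiv:2504.10813, 2025.

[4] A. Farzan and U. Mathur. Parametrizing reads-from equivalence for predictive monitoring. arXiv:2604.06533, 2026.

[5] P. B. Gibbons and E. Korach. Testing shared memories. *SIAM J. Comput.* 26(4):1208–1244, 1997.
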